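\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lb}{\underline L}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}

\title{Stability of the $3$-dimensional catenoid without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

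\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oh and Shahshahani on the codimension one asymptotic stability of the $3$-dimensional catenoid under the hyperbolic vanishing mean curvature equation, without symmetry. The solution is compared with one fixed catenoid, whose position and velocity are selected by Brouwer's theorem together with the unstable parameter. All decay estimates are then proved for a single explicit static operator, and they may lose derivatives. The conclusion is stronger than the original one: in the rest frame of the final catenoid the perturbation is $O(r^{-1}\jp{t-r}^{-9/4})$ inside the light cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A timelike hypersurface of Minkowski space with zero mean curvature evolves by a quasilinear wave equation, the \emph{hyperbolic vanishing mean curvature} (HVMC) equation. Every Euclidean minimal hypersurface gives a static solution. Oh and Shahshahani \cite{OS} proved that the $3$-dimensional catenoid is asymptotically stable, up to a translation and a boost, for a codimension one family of perturbations. Their proof builds on their work with L\"uhrmann in higher dimensions \cite{LOS}. It uses smoothed modulation equations, a moving asymptotically null foliation, a refined profile, local energy decay on a nonstationary background, and a hierarchy of $r^p$ estimates.

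Here we prove the same theorem without these devices, and without using any result of \cite{OS,LOS}. The two substantial facts that we quote are the local theory of quasilinear wave equations and the classical bounds for Jost solutions on the half-line.

\subsection{Stability problems for the HVMC equation}
Let $\boldsymbol\eta$ be the Minkowski metric on $\R^{1+4}$, with coordinates $X=(X^0,X',X^4)$, $X'\in\R^3$. A timelike embedding $\Phi$ of a $4$-manifold solves the HVMC equation if
\begin{equation}\label{HVMC}
\Box_{\Phi^*\boldsymbol\eta}\Phi=0,
\end{equation}
that is, if it is critical for the area. Local existence and geometric uniqueness go back to \cite{AC}. Hyperplanes are stable \cite{B,L}. The study of the $2$-dimensional catenoid began in \cite{KL}, and its codimension one stability in a symmetry class was proved in \cite{DKSW}. Outside symmetry, the dimensions $n\ge5$, $n=3$ and $n=4$ are treated in \cite{LOS}, \cite{OS} and \cite{T}, all by modulation.

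\subsection{The Riemannian catenoid}\label{sec:cat}
Let $r(s)$ solve $r''=2r^{-5}$ with $r(0)=1$, $r'(0)=0$, so that $(r')^2=1-r^{-4}$. Put $z(s)=\int_0^sr^{-2}$ and $S=z(\infty)$. The catenoid $\uC\subset\R^4$ and its unit normal are
\[
F(s,\omega)=(r\omega,z),\qquad \nu=(r^{-2}\omega,-r'),\qquad (s,\omega)\in\R\times\Sp .
\]
The Lorentzian catenoid $\cC=\R\times\uC$ has metric $g=-dt^2+ds^2+r^2d\omega^2$. We write $dV=r^2\,ds\,d\omega$. For $a,\ell\in\R^3$, $|\ell|<1$, let $\Lambda_{a,\ell}$ be the boost with velocity $\ell$ followed by the translation by $a$, both acting on $(X^0,X')$. Let $\cC_{a,\ell}=\Lambda_{a,\ell}\cC$.

The limit $c_0=\lim_{|s|\to\infty}(r-|s|)$ equals $1-\int_1^\infty((1-r^{-4})^{-1/2}-1)\,dr$. It lies in $(0,1)$, since the same integral with $r^{-2}$ in place of $r^{-4}$ equals $1$. Set
\[
\rho=|s|+c_0,\qquad u=t-\rho,\qquad u_+=\max(u,0).
\]
Then $\rho<r\lesssim\rho$. For large $\rho$, the quotient $r/\rho$ is a smooth function of $\rho^{-4}$ that tends to $1$.

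The linearized equation for a normal perturbation $\psi$ is $\Box_g\psi+6r^{-6}\psi=0$. For $w=r\psi$ it reads $Pw=0$, where
\[
P=\partial_t^2-\partial_s^2-r^{-2}\Delta_\omega-4r^{-6}.
\]
On spherical harmonics of degree $j$ we have $P=\partial_t^2+H_j$, with $H_j=-\partial_s^2+V_j$ and $V_j=j(j+1)r^{-2}-4r^{-6}$. With $D=\partial_s+r'/r$ and $D^*=-\partial_s+r'/r$,
\begin{equation}\label{darboux}
H_1=D^*D,\qquad DD^*=-\partial_s^2+2r^{-6}.
\end{equation}
So $H_j\ge0$ for $j\ge1$, and $H_1r^{-1}=0$. The functions $rr'$ and $1-rr'z$ are the odd and even solutions of $H_0w=0$. On $s>0$ the first has no zero and the second has exactly one. By Sturm's oscillation theorem, $H_0$ has exactly one negative eigenvalue $-\mu^2$. Its eigenfunction $\varphi$ is even and decays exponentially. We put $\varphi_\mu=\varphi/r$. The solutions $w=e^{\mu t}\varphi$ and $w=(a+\ell t)\cdot\omega/r$ are the seven obstructions to decay.

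\subsection{First statement of the main theorem}

\begin{theorem}[Oh--Shahshahani]\label{thm0}
Consider Cauchy data for \eqref{HVMC} on $\{X^0=0\}$ that agree with those of $\cC$ outside a fixed compact set and are close to them in a high Sobolev norm. For a codimension one set of such data, the solution $\cM$ exists for all $X^0\ge0$. Moreover, there are $a,\ell\in\R^3$ such that the Euclidean distance between $\cM\cap\{X^0=t\}$ and $\cC_{a,\ell}\cap\{X^0=t\}$ tends to zero as $t\to\infty$.
\end{theorem}

Theorem \ref{thm} below is the precise version, and explains the meaning of codimension one.

\subsection{Overall scheme and main difficulties}
We write the solution as a normal graph over the \emph{final} catenoid. The difficulty is that the zero modes cost two powers of $t$. If $\psi$ decays locally like $t^{-p}$, the quadratic terms move the center of the catenoid by $t^{2-2p}$. So we need $p>2$, and we take $p=\frac94$. Five steps make this rate available.

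\begin{enumerate}
\item \emph{Gauge.} In the normal gauge every quadratic term carries a factor $r^{-3}$, and the remaining cubic term is a double null form. The whole nonlinearity is therefore almost $O(r^{-5})$ near the light cone.
\item \emph{Exterior profile.} Outside a light cone the solution is the initial catenoid. It differs from the final one by a difference of two Coulomb fields, and cutting this off would create a source of size $r^{-3}$. We cut off each field in \emph{its own} retarded time. This gives two exact spherical waves and no such source.
\item \emph{Linear decay.} For harmonics of degree $j\ge2$, one multiplier gives integrated local energy decay, and the strong Huygens principle lets us insert a weight $t^{9/4}$. For $j=0,1$, the trace of the solution at the neck satisfies a scalar convolution equation, which we invert.
\item \emph{Quasilinearity.} The linear estimate may lose any fixed number of derivatives. They are recovered by interpolation with an ordinary energy estimate, in which trapping plays no role.
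\item \emph{Selection of parameters.} The linear estimate holds when seven functionals of the source vanish. Brouwer's theorem achieves this by adjusting $a$, $\ell$ and one parameter in the data.
\end{enumerate}

\subsection{Second statement of the main theorem}
Fix $R_0>1$ and smooth functions $\zeta_0,\zeta_1$ on $\uC$, supported in $\{\rho\le R_0\}$, with
\begin{equation}\label{transv}
\int(\mu\zeta_0+\zeta_1)\varphi_\mu\,dV\ne0 .
\end{equation}
Let $M_0$ be a sufficiently large absolute constant.

\begin{theorem}\label{thm}
There are $\epsilon_0,C>0$ with the following property. Let $\psi_0,\psi_1$ be smooth and supported in $\{\rho\le R_0\}$, with $\|\psi_0\|_{H^{M_0+1}}+\|\psi_1\|_{H^{M_0}}\le1$, and let $0\le\epsilon\le\epsilon_0$. Then there are $b_0\in\R$ and $a,\ell\in\R^3$, with $|b_0|\le C$ and $|a|+|\ell|\le C\epsilon$, and a smooth timelike embedding $\Phi:[0,\infty)\times\uC\to\R^{1+4}$ solving \eqref{HVMC}, with $\Phi^0=t$ and
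\[
\Phi|_{t=0}=\big(0,F+\epsilon(\psi_0+b_0\zeta_0)\nu\big),\qquad
\partial_t\Phi|_{t=0}=\big(1,\epsilon(\psi_1+b_0\zeta_1)\nu\big).
\]
If $\cM$ is the image of $\Phi$, then $\Lambda_{a,\ell}^{-1}\cM$ is a normal graph $\{(t,F+\psi\nu)\}$ over a part of $\cC$, and
\begin{equation}\label{main}
|\psi|\le C\epsilon\,r^{-1}\jp{u_+}^{-9/4}.
\end{equation}
\end{theorem}

The precise theorem of \cite{OS} is stated for a profile with position $\xi(\sigma)$ and velocity $\ell(\sigma)$. The profile is foliated by asymptotically null leaves $\Sigma_\sigma$ and carries a transversal field $N$; see \cite[Section 1.5]{OS}. If $\ell(\sigma)\equiv\ell$ and $\xi(\sigma)=a+\sigma\ell$, the leaves lie in $\cC_{a,\ell}$. We need only two properties, both immediate from their definition. First, for a fixed constant $C_1$,
\begin{equation}\label{leaf}
X^0\ge\sigma+|X'-\xi(\sigma)|-C_1\quad\text{on }\Sigma_\sigma .
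\end{equation}
Second, $N$ is smooth with bounded derivatives, and $\boldsymbol\eta(N,n)=1$ for the unit normal $n$ of $\cC_{a,\ell}$.

\begin{corollary}\label{cor}
Take $\ell(\sigma)\equiv\ell$ and $\xi(\sigma)=a+\sigma\ell$, so that $\dot\ell=\dot\xi-\ell=0$. Then the solution is parameterized over the leaves by $X\mapsto X+\psi_N(X)N(X)$, and $\|\psi_N\|_{L^\infty(\Sigma_\sigma)}\lesssim\epsilon\jp\sigma^{-9/4}$.
\end{corollary}

This contains \cite[Theorem 1.4]{OS}, which gives the rate $\sigma^{-5/4+}$ for the perturbation and $\sigma^{-9/4+}$ for $\dot\ell$ and $\dot\xi-\ell$.

\begin{remark}
The shooting direction in \cite{OS} is $\zeta=(\chi\varphi_\mu,\mu\chi\varphi_\mu)$, with $\chi\ge0$ a cutoff, and it satisfies \eqref{transv}. It is printed there with $-\mu$. That is the sign of the growing mode in the momentum variable of \cite{OS}, which is a negative multiple of $\partial_t\psi$ to leading order. The shooting argument there needs the growing mode, and we read the statement accordingly. As in the proof in \cite{OS}, global existence refers to the future.
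\end{remark}

\begin{remark}
We do not need the normalization that \cite{OS} imposes on $(\psi_0,\psi_1)$. Like that paper, we make no claim about uniqueness or regularity of $b_0$.
\end{remark}

\subsection{Further discussions}
The closest work is \cite{OS}, and we know of no other proof of Theorem \ref{thm0}. We take three things from it: the Darboux transform on the first harmonics, the explicit radial zero energy solutions, and the reliance on the strong Huygens principle. The normal gauge, and one-dimensional scattering theory for the radial mode, are used in \cite{DKSW}.

The other tools also have precedents. Morawetz \cite{Mo} used the Huygens principle to improve local decay. Pointwise bounds through the flat fundamental solution go back to John \cite{J}; for late time tails see \cite{MTT,LO}. The inversion of Jost functions in a convolution algebra is standard; see \cite{EKMT}. Combining a lossy decay estimate with high order energy bounds is the method of \cite{K}, used in the presence of trapping in \cite{MS}. The null structure of \eqref{HVMC} is exploited in \cite{B,L}. Treating the final parameters as unknowns is central to \cite{HV}, and Brouwer's theorem controls unstable modes in \cite{CMM}. Recently Hintz \cite{H} treated nonlinear waves with zero energy bound states on Kerr spacetimes by microlocal estimates and Nash--Moser iteration. We use none of these results.

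\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the equation and the local theory, and Section \ref{sec:profile} the exterior profile. In Section \ref{sec:boot} we state three estimates and deduce the main theorem from them. The two nonlinear estimates are proved in Section \ref{sec:nl}, and the linear one in Sections \ref{sec:high} and \ref{sec:low}. Appendix \ref{app} collects the bounds for the flat wave equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields on $\Sp$, so that $\Delta_\omega=\sum\Omega_i^2$. We use three families of vector fields:
\[
Y\in\{\partial_t,\Omega_i\},\qquad Z\in\{\partial_t,\partial_s,\Omega_i\},\qquad
\partial\in\{\partial_A\}_{A=0}^4=\{\partial_t,\partial_s,r^{-1}\Omega_i\}.
\]
On each end $\{\pm s>0\}$ we put $L=\partial_t+\partial_\rho$ and $\Lb=\partial_t-\partial_\rho$. Fix a large integer $M$, let $M_0=M+10$, and define
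\[
|f|_k(t,s)=\sum_{|I|\le k}\sup_\omega|Z^If|,\qquad
\|\psi(t)\|_E=\sum_{|I|\le M}\|\partial Z^I\psi(t)\|_{L^2(dV)} .
\]
If $|\psi|_M=O(r^{-1})$, then Hardy's inequality in $s$, integration from $s=\pm\infty$, and the Sobolev inequality on $\Sp$ give
\begin{equation}\label{hardy}
\sum_{|I|\le M}\|r^{-1}Z^I\psi\|_{L^2(dV)}\lesssim\|\psi\|_E,\qquad
|\psi|_{M-2}\lesssim r^{-1/2}\|\psi\|_E .
\end{equation}
We fix $R_1\gg R_0$ and set
\[
p=\tfrac94,\qquad q=\tfrac{19}5,\qquad \cD=\{t\ge0,\ u\ge-4R_1\}.
\]
Implicit constants depend only on $R_0$, $R_1$, $\zeta$ and $M$. We often use that $\jp t\lesssim\rho\jp{u_+}$ for $t\ge0$, and that $\rho+\jp u\lesssim\jp t$ in $\cD$.

\subsection{Equations of motion}
We have $\partial_s\nu=-2r^{-3}\partial_sF$ and $\Omega_i\nu=r^{-3}\Omega_iF$. Hence the area element of the graph $(t,F+\psi\nu)$ is $\mathcal L(r^{-3}\psi,\partial\psi)\,dV dt$, where
\[
\mathcal L(y,\xi)=(1-2y)(1+y)^2\Big(1-\xi_0^2+\frac{\xi_1^2}{(1-2y)^2}+\frac{\xi_2^2+\xi_3^2+\xi_4^2}{(1+y)^2}\Big)^{1/2}.
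\]
Note that $\mathcal L=\mathcal L(0,\xi)-3y^2+y\mathcal R(y,\xi)$, with $\mathcal R$ vanishing to second order at the origin. Put $Q=g^{-1}(d\psi,d\psi)$. The Euler--Lagrange equation is
\[
\operatorname{div}_g\frac{\nabla\psi}{\sqrt{1+Q}}+6r^{-6}\psi
=r^{-3}(\mathcal R+y\mathcal R_y)-\sum_A\operatorname{div}_g(y\mathcal R_{\xi_A}\partial_A).
\]
After multiplication by $\sqrt{1+Q}$ it becomes
\begin{equation}\label{eq}
\Box_g\psi+6r^{-6}\psi=\cN:=\frac{g^{-1}(d\psi,dQ)}{2(1+Q)}+r^{-3}\sum c\,(\partial^{\le1}\psi)(\partial^{\le2}\psi).
\end{equation}
The sum is finite, and each $c$ is a smooth function of $(r^{-1},r',r^{-3}\psi,\partial\psi)$. For $w=r\psi$ the equation is $Pw=-r\cN$.

\subsection{The displaced catenoid}
Our parameters are $\beta=(b,a,\ell)\in\R^7$, always small. Write $\Lambda_\beta=\Lambda_{a,\ell}$. On either end put
\[
(t_\beta,x_\beta)=\Lambda_\beta(t,\rho\omega),\qquad \rho_\beta=|x_\beta|,\qquad u_\beta=t_\beta-\rho_\beta .
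\]
In the region $\{\rho\ge R_1/2,\ |t|\le2\rho\}$, a \emph{symbol} is a function of $(1/\rho,t/\rho,\omega,\beta)$ that is smooth up to $1/\rho=0$. All $Z$ and $\beta$ derivatives of a symbol are bounded. For example, $t_\beta/\rho$ and $\rho_\beta/\rho$ are symbols.

\begin{lemma}\label{lem:ext}
Over this region $\Lambda_\beta^{-1}\cC$ is the normal graph of a function $\psi^\ext_\beta$. There are symbols $\mathfrak s_0,\mathfrak s_1,\mathfrak s_2$, vanishing at $\beta=0$, such that
\[
r\psi^\ext_\beta=\frac\rho{\rho_\beta}-1+\rho^{-4}\mathfrak s_0,\qquad u_\beta=(1+\mathfrak s_1)u+\mathfrak s_2 .
\]
\end{lemma}

\begin{proof}
Since $S-|z|=\int_r^\infty(x^4-1)^{-1/2}dx$, the ends of $\uC$ are given by $|X^4|=S-|X'|^{-1}\mathsf q(|X'|^{-4})$, with $\mathsf q$ smooth and $\mathsf q(0)=1$. The point $F+r^{-1}w\nu$ has $X'=r(1+r^{-4}w)\omega$ and $|X^4|=|z|-|r'|w/r$. Let $d$ be the length of the spatial part of $\Lambda_\beta(t,X')$. The point lies on $\Lambda_\beta^{-1}\cC$ at time $t$ exactly when
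\[
|r'|\,w=\frac rd\,\mathsf q(d^{-4})-\mathsf q(r^{-4}).
\]
This equation has the form $w=\rho/\rho_\beta-1+\rho^{-4}\mathfrak s(w)$, where the symbol $\mathfrak s(w)$ depends smoothly on $w$. The implicit function theorem gives the first formula.

The symbol $u_\beta/\rho$ vanishes at $(1/\rho,t/\rho)=(0,1)$, because boosts preserve the light cone. Taylor's formula in these two variables gives the second formula.
\end{proof}

Since $L(t/\rho)=-u/\rho^2$, it follows that for each $k$
\begin{equation}\label{extbd}
|r\psi^\ext_\beta|_k\lesssim|\beta|,\qquad|\partial\psi^\ext_\beta|_k\lesssim|\beta|\rho^{-2},\qquad
|L(r\psi^\ext_\beta)|_k\lesssim|\beta|\jp u\rho^{-2}.
\end{equation}

\subsection{Local existence}
We use the standard local theory for quasilinear wave equations \cite[Section 6.4]{Ho}. Smooth data give a unique smooth solution, which depends continuously on the data and respects domains of dependence. It continues as long as it stays small in $C^2$. On a fixed time interval, small data give a solution whose Sobolev norm is comparable to that of the data.

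Let $\cM_b$ be the solution with data $(\epsilon\psi_0+b\zeta_0,\epsilon\psi_1+b\zeta_1)$ for \eqref{eq}. It coincides with $\cC$ in $\{\rho\ge|t|+R_0\}$. Let $\psi_\zeta$ solve the linearized equation with data $(\zeta_0,\zeta_1)$, and put
\[
\psi^\lin_\beta=b\psi_\zeta-r^{-2}(a+\ell t)\cdot\omega,\qquad w^\lin_\beta=r\psi^\lin_\beta .
\]
Then $Pw_\beta^\lin=0$. Fix a small constant $\delta_0$.

\begin{lemma}\label{lem:loc}
If $\epsilon+|\beta|$ is small, $\Lambda_\beta^{-1}\cM_b$ is the normal graph of a smooth solution $\psi^\beta$ of \eqref{eq} for $-1\le t<T_\beta$. Here $T_\beta>2$ is the maximal time up to which $\sup|\psi^\beta|_3<\delta_0$. Moreover:
\begin{enumerate}
\item[(i)] $\psi^\beta=\psi^\ext_\beta$ for $u\le-R_1$.
\item[(ii)] For $-1\le t\le2$ we have $\|\psi^\beta\|_E+\sup|r\psi^\beta|\lesssim\epsilon+|\beta|$. If also $\rho\le5R_1$, then $|\psi^\beta-\psi^\lin_\beta|_M\lesssim\epsilon+|\beta|^2$.
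\item[(iii)] The set $\{(\beta,T):T<T_\beta\}$ is open, and $\psi^\beta$ depends continuously on $\beta$ in $C^\infty_{\rm loc}$. If $T_\beta<\infty$, then $\sup_{t<T_\beta}|\psi^\beta|_3=\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|t|\le4$, $\cM_b$ is the graph of a function of size $O(\epsilon+|b|)$ in $C^{M+6}$. By the linear energy estimate, this function is $b\psi_\zeta+O(\epsilon+b^2)$ in $C^{M+3}$. To first order, $\Lambda_\beta^{-1}$ displaces points by $-(\ell\cdot X',a+\ell X^0,0)$. The normal component of this vector is $-r^{-2}(a+\ell t)\cdot\omega$. So the implicit function theorem and Taylor's formula give (ii) for $\rho\le5R_1$. For $|t|\le3$ and $\rho\ge R_1/2$ the hypersurface is $\Lambda_\beta^{-1}\cC$, and \eqref{extbd} completes the proof of (ii).

Now continue the solution by \eqref{eq}. Its characteristics are causal curves of $\R^{1+4}$, and $|X'|=\rho+O(1)$ on the graph. So (i) follows from uniqueness in domains of dependence. By (i), on bounded time intervals the unknown part of the solution occupies a compact set. Thus (iii) follows from the local theory.
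\end{proof}

\section{The exterior profile and the source term}\label{sec:profile}

Let $\kappa$ be smooth, with $\kappa=1$ on $(-\infty,-3R_1]$ and $\kappa=0$ on $[-2R_1,\infty)$. For $t\ge0$ and $u\le-R_1$ define
\[
W_\beta=\kappa(u)\,r\psi^\ext_\beta+\frac\rho{\rho_\beta}\big(\kappa(u_\beta)-\kappa(u)\big).
\]
By Lemma \ref{lem:ext}, $W_\beta$ vanishes near $u=-R_1$, and we extend it by zero. Let $W^\lin_\beta$ be its linear part in $\beta$ at $\beta=0$.

\begin{lemma}\label{lem:W}
We have $|W_\beta|\lesssim|\beta|$. For $u\le-4R_1$ we have $W_\beta=r\psi^\beta$ and $W^\lin_\beta=w^\lin_\beta$. In $\cD$,
\[
|PW^\lin_\beta|_{30}\lesssim|\beta|\rho^{-4},\qquad
|W_\beta-W_\beta^\lin|_{32}+\rho^4|P(W_\beta-W^\lin_\beta)|_{30}\lesssim|\beta|^2 .
\]
\end{lemma}

\begin{proof}
The first assertions follow from Lemmas \ref{lem:ext} and \ref{lem:loc}(i). For the others, write
\[
W_\beta=\rho\Big(\frac{\kappa(u_\beta)}{\rho_\beta}-\frac{\kappa(u)}\rho\Big)+\kappa(u)\rho^{-4}\mathfrak s_0 .
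\]
Both terms in the parentheses are outgoing spherical waves on $\R^{1+3}$. So the first summand is annihilated by
\[
P_0=\partial_t^2-\partial_\rho^2-\rho^{-2}\Delta_\omega .
\]
By Lemma \ref{lem:ext}, all its $Z$ and $\beta$ derivatives are bounded for $|u|\le4R_1$. The coefficients of $P-P_0=(\rho^{-2}-r^{-2})\Delta_\omega-4r^{-6}$ are $O(\rho^{-6})$, with all derivatives. Hence all $Z$ and $\beta$ derivatives of $PW_\beta$ are $O(\rho^{-4})$ in $\cD$. Since $W_0=0$, Taylor's formula in $\beta$ finishes the proof.
\end{proof}

Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put $w^\beta=r\psi^\beta$ and
\[
f^\lin_\beta=P\big(\vartheta(w^\lin_\beta-W^\lin_\beta)\big),\qquad
f^\nl_\beta=P\big(\vartheta(w^\beta-W_\beta)\big)-f^\lin_\beta .
\]
Both functions are supported in $\cD$. Explicitly,
\begin{equation}\label{fnl}
f^\nl_\beta=[P,\vartheta]\big((w^\beta-w^\lin_\beta)-(W_\beta-W^\lin_\beta)\big)-\vartheta P(W_\beta-W^\lin_\beta)-\vartheta r\cN .
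\end{equation}

\section{The bootstrap argument and the proof of the main theorem}\label{sec:boot}

Let $\cY$ be the space of smooth functions on $\cC$, supported in $\cD$, with
\[
\|f\|_\cY=\sup\rho^{q}\jp u^{p+2}|f|_{30}<\infty .
\]
The \emph{forward solution} of $Pw=f$ is the one that vanishes for $t\le0$. It is supported in $\cD$.

\begin{proposition}\label{prop:lin}
There is a bounded linear map $\Gamma:\cY\to\R^7$ such that, if $\Gamma f=0$, the forward solution of $Pw=f$ satisfies $|w|\lesssim\|f\|_\cY\jp u^{-p}$.
\end{proposition}

For $T<T_\beta$, the bootstrap quantity is
\[
\cX_\beta(T)=\sup_{-1\le t\le T}\Big(\|\psi^\beta(t)\|_E+\sup_{s,\omega}\jp{u_+}^p|w^\beta|\Big).
\]
By Lemmas \ref{lem:ext} and \ref{lem:loc} it is continuous in $(\beta,T)$. In the next two propositions $\delta$ is small, $|\beta|\le\delta$, and $\cX_\beta(T)\le\delta$. The constants do not depend on $T$.

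\begin{proposition}\label{prop:en}
For $0\le t\le T$ we have $\|\psi^\beta(t)\|_E\lesssim\|\psi^\beta(0)\|_E+\sup_{0\le t'\le T}|w^\beta|+\delta^{3/2}$.
\end{proposition}

\begin{proposition}\label{prop:nl}
In $\cD\cap\{t\le T\}$ we have $|r\cN|_{30}\lesssim\delta^2\rho^{-q}\jp u^{-p-2}$.
\end{proposition}

We now derive the results of the introduction from these propositions.

\begin{proof}[Proof of Theorem \ref{thm}]
Assume $\epsilon>0$. Let $\delta=\epsilon^{2/3}$ and $\mathcal B=\{|\beta|\le\epsilon^{3/4}\}$.

\emph{Step 1: the linear map $\mathsf A\beta=\Gamma f^\lin_\beta$ is invertible.} By Lemma \ref{lem:W}, $\|f^\lin_\beta\|_\cY\lesssim|\beta|$. Suppose $\mathsf A\beta=0$. Proposition \ref{prop:lin} gives $|w^\lin_\beta|\lesssim\jp{u_+}^{-p}$ for $t\ge1$. The pairing of $w^\lin_\beta$ with $\varphi$ is $b(c_+e^{\mu t}+c_-e^{-\mu t})$, where $c_+\ne0$ by \eqref{transv}. It is bounded, so $b=0$. Then $(a+\ell t)\cdot\omega\to0$ as $t\to\infty$, so $a=\ell=0$.

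\emph{Step 2: a continuous stopping time.} Fix an integer $n\ge10$. For $\beta\in\mathcal B$ the function $T\mapsto\cX_\beta(T)+\delta T/n$ is strictly increasing. At $T=2$ it is less than $\delta$, by Lemma \ref{lem:loc}(ii). By \eqref{hardy} and Lemma \ref{lem:loc}(iii), the solution continues as long as $\cX_\beta\le\delta$. So there is a unique $T=T_n(\beta)\in(2,T_\beta)$ with
\begin{equation}\label{stop}
\cX_\beta(T)+\delta T/n=\delta .
\end{equation}
By strict monotonicity, $T_n$ is continuous on $\mathcal B$.

\emph{Step 3: the fixed point.} Apply Lemma \ref{lem:loc}(ii), Lemma \ref{lem:W} and Proposition \ref{prop:nl} to \eqref{fnl}. For $t\le T_n(\beta)$ we obtain
\[
\rho^q\jp u^{p+2}|f^\nl_\beta|_{30}\lesssim\epsilon+|\beta|^2+\delta^2\lesssim\epsilon .
\]
Extend $f^\nl_\beta$ from $\{t\le T_n(\beta)\}$ by Seeley's reflection operator in $t$ \cite{Se}, and call the result $f_{\beta,n}$. This operator is linear, preserves smoothness, and is bounded in every $C^k$. It uses only the values on $[T_n-1,T_n]$ at the same point $(s,\omega)$, and the extension vanishes for $t\ge T_n+1$. Hence $\|f_{\beta,n}\|_\cY\lesssim\epsilon$. The functions $f_{\beta,n}$ are supported in a common compact set, and $\beta\mapsto f_{\beta,n}\in\cY$ is continuous.

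It follows that $\beta\mapsto-\mathsf A^{-1}\Gamma f_{\beta,n}$ maps $\mathcal B$ continuously into a ball $\{|\beta|\le C\epsilon\}\subset\mathcal B$. By Brouwer's theorem it has a fixed point $\beta_n$. At this point
\[
|\beta_n|\le C\epsilon,\qquad\Gamma(f^\lin_{\beta_n}+f_{\beta_n,n})=0 .
\]

\emph{Step 4: closing the bootstrap.} Let $\beta=\beta_n$ and $T=T_n(\beta_n)$. For $t\le T$, the forward solution with source $f^\lin_\beta+f_{\beta,n}$ is $\vartheta(w^\beta-W_\beta)$. Proposition \ref{prop:lin}, Lemma \ref{lem:W} and Lemma \ref{lem:loc}(ii) give $\jp{u_+}^p|w^\beta|\lesssim\epsilon$ for $t\le T$. Since $\delta^{3/2}=\epsilon$, Proposition \ref{prop:en} then gives $\cX_\beta(T)\le C\epsilon\le\delta/2$. By \eqref{stop}, $T\ge n/2$.

Pass to a subsequence with $\beta_n\to\beta=(b,a,\ell)$. By continuity, $\cX_\beta(T)\le C\epsilon$ for every $T<T_\beta$. Therefore $T_\beta=\infty$, and $\psi^\beta$ satisfies \eqref{main}.

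\emph{Step 5: return to the original frame.} Put $b_0=b/\epsilon$. Extend $\psi^\beta$ by $\psi^\ext_\beta$ to $\{-\rho/2\le t\le0,\ \rho\ge R_1\}$, where \eqref{main} holds by \eqref{extbd}. The image of its graph under $\Lambda_\beta$ then extends across $\{X^0=0\}$ and has the prescribed data there. It is embedded, because $\uC$ has a tubular neighborhood of uniform width. Let $\cM$ be its part in $\{X^0\ge0\}$. Choose a bounded vector field tangent to $\cM$, with $X^0$ component $1$, which equals the prescribed velocity at $X^0=0$. Its flow defines $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0} and Corollary \ref{cor}]
After a reparameterization, any data as in Theorem \ref{thm0} are given by a small normal displacement and a small normal velocity. Theorem \ref{thm} says that every line of such data in the direction $\zeta$, close to the data of $\cC$, contains a point whose solution is global. That solution is unique by \cite{AC}. By \eqref{main}, $|\psi|\lesssim\epsilon\jp{X^0}^{-1}$. Since both hypersurfaces are uniformly timelike, the distance between their time slices obeys the same bound.

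Next, by \eqref{leaf}, each point $(X^0,X')$ of $\Sigma_\sigma$ lies in the causal future of the point $(\sigma',\xi(\sigma'))$, where $\sigma'=\sigma-2C_1$. In the rest frame this gives $u\ge\sigma/2-C$. So $|\psi|\lesssim\epsilon\jp\sigma^{-9/4}$ within unit distance of $\Sigma_\sigma$.

Finally, $(X,\lambda)\mapsto X+\lambda N(X)$ parameterizes a uniform tubular neighborhood of $\cC_{a,\ell}$. Along each line $X+\lambda N(X)$, consider the signed normal distance to $\cC_{a,\ell}$ minus the value of $\psi$ at the foot point. Its $\lambda$-derivative is $1+O(|\lambda|+\epsilon)$, and its value at $\lambda=0$ is $-\psi(X)$. So it has a unique small zero $\psi_N(X)$, and $|\psi_N(X)|\le2|\psi(X)|$.
\end{proof}

\section{Uniform energy bound and the nonlinear estimate}\label{sec:nl}

We drop the superscript $\beta$, and assume $0\le t\le T$. Interpolate on the cylinder $[t-1,t]\times[s-1,s+1]\times\Sp$ between $|\psi|\le\delta r^{-1}\jp{u_+}^{-p}$ and \eqref{hardy}. This gives
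\[
|\psi|_k\lesssim\delta r^{-1/2}\big(r^{-1/2}\jp{u_+}^{-p}\big)^{1-\frac k{M-2}},\qquad k\le M-2 .
\]
If $M$ is large, there are two consequences. First, for $k\le M/2+3$ we have $|\psi|_k\lesssim\delta r^{-2/3}\jp{u_+}^{-10/9}$, and hence
\begin{equation}\label{half}
r^{-2}|\psi|_k+|\psi|_k^2\lesssim\delta\jp t^{-10/9}.
\end{equation}
Second, with $\Theta=\jp t^{1/100}$,
\begin{equation}\label{lowk}
|w|_{33}\lesssim\delta\,\Theta\jp u^{-p}\quad\text{in }\cD .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:en}]
Let $\gamma^{AB}\partial_A\partial_B\psi$ be the part of $\cN$ containing second derivatives. The commutators $[\partial_A,\partial_B]$ and $[Z,\partial_A]$ are combinations of the fields $\partial$, with coefficients that are bounded with all derivatives. So we may take $\gamma$ symmetric. By \eqref{half}, $|\gamma|_1\lesssim\delta\jp t^{-10/9}$.

Let $|I|\le M$ and expand $Z^I\cN-\gamma^{AB}\partial_A\partial_BZ^I\psi$. In each product, all factors but one carry at most $M/2+3$ derivatives of $\psi$. The remaining factor is bounded by $|\partial Z^{\le M}\psi|$ or, only in terms with the prefactor $r^{-3}$, by $|Z^{\le M}\psi|$. Terms with that prefactor contain at least one low factor, and the others contain at least two. So \eqref{hardy} and \eqref{half} give
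\begin{equation}\label{comm}
\|Z^I\cN-\gamma^{AB}\partial_A\partial_BZ^I\psi\|_{L^2(dV)}\lesssim\delta^2\jp t^{-10/9}.
\end{equation}

The fields $Y$ commute with $\Box_g+6r^{-6}$. Put $\phi=Y^I\psi$, multiply the commuted equation by $\partial_t\phi$, and integrate by parts. By \eqref{extbd} there is no flux at infinity. We find
\[
\Big|\frac d{dt}\int\big(|\partial\phi|^2-6r^{-6}\phi^2+O(|\gamma||\partial\phi|^2)\big)\,dV\Big|\lesssim\delta^3\jp t^{-10/9}.
\]
Therefore, with norms in $L^2(dV)$,
\[
\|\partial Y^I\psi(t)\|\lesssim\|\psi(0)\|_E+\delta^{3/2}+\|r^{-3}Y^I\psi(t)\| .
\]
For $|I|=0$ the last term is at most $C\sup|w|$. For $|I|\ge1$ it is bounded by some $\|\partial Y^{I'}\psi\|$ with $|I'|=|I|-1$. Induction on $|I|$ gives the required bound for all $\partial Y^I\psi$.

It remains to bound $\partial\,\partial_s^iY^I\psi$ for $i+|I|\le M$, which we do by induction on $i$. If $\partial\ne\partial_s$, this is bounded by a term of the same kind with $i-1$ in place of $i$. If $\partial=\partial_s$, apply $\partial_s^{i-1}Y^I$ to
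\[
\partial_s^2\psi=\partial_t^2\psi-2r^{-1}r'\partial_s\psi-r^{-2}\Delta_\omega\psi-6r^{-6}\psi+\cN .
\]
The linear terms are controlled by the induction hypothesis and Hardy's inequality. The last term contributes $O(\delta^2)$, by \eqref{comm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nl}]
Write $\cN=\cN_3+\cN_2$ for the two parts of \eqref{eq}, in that order. By \eqref{lowk},
\begin{equation}\label{crude}
|r\cN_2|_{31}\lesssim\delta^2\Theta^2\rho^{-4}\jp u^{-2p},\qquad
|r\cN_3|_{31}\lesssim\delta^3\Theta^3\rho^{-2}\jp u^{-3p}.
\end{equation}
The first bound suffices, because $\jp t\lesssim\rho\jp u$, $q=4-\frac15$ and $2p=p+2+\frac14$. The second suffices when $\rho\le t/2$ or $t\le10R_1$, since then $\rho+\jp t\lesssim\jp u$.

Now let $\rho\ge t/2$ and $t\ge10R_1$, so that $\rho\simeq t$. We have
\[
\Lb Lw=r^{-2}\Delta_\omega w+4r^{-6}w-r\cN .
\]
By \eqref{lowk} and \eqref{crude}, $|\Lb Lw|_{31}\lesssim\delta\Theta^3\rho^{-2}\jp u^{-p}$. Integrate along $\Lb$ from $u=-4R_1$, where $|Lw|_{31}\lesssim\delta\rho^{-2}$ by \eqref{extbd}. On this segment the radius is at least $\rho$, and the time lies in $[0,t]$. Hence $|Lw|_{31}\lesssim\delta\Theta^3t^{-2}$.

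For $\psi=w/r$, using $\jp u\lesssim t$, we deduce
\[
|\psi|_{33}\lesssim\delta\Theta t^{-1}\jp u^{-p},\qquad
|L\psi|_{31}\lesssim\delta\Theta^3t^{-2}\jp u^{-1},\qquad
|LL\psi|_{30}\lesssim\delta\Theta^3t^{-3}.
\]
Since $Q=-L\psi\,\Lb\psi+r^{-2}\sum(\Omega_i\psi)^2$, it follows that
\[
|Q|_{31}\lesssim\delta^2\Theta^6t^{-3}\jp u^{-p-1},\qquad|LQ|_{30}\lesssim\delta^2\Theta^6t^{-4}\jp u^{-2}.
\]
Finally,
\[
g^{-1}(d\psi,dQ)=-\tfrac12\big(L\psi\,\Lb Q+\Lb\psi\,LQ\big)+r^{-2}\sum\Omega_i\psi\,\Omega_iQ .
\]
So $|r\cN_3|_{30}\lesssim\delta^3\Theta^9t^{-4}\jp u^{-p-2}$, and $\Theta^9t^{-4}\lesssim\rho^{-q}$.
\end{proof}

\section{Integrated local energy decay and late time tails}\label{sec:high}

We turn to Proposition \ref{prop:lin}, and normalize $\|f\|_\cY\le1$. The projection onto spherical harmonics of degree at most $1$ commutes with $P$ and is bounded on $\cY$. So we may treat the low and high harmonics separately. \emph{In this section all functions are orthogonal to the harmonics of degree $0$ and $1$.} No condition on $f$ is needed here. The norm $\|\cdot\|$ is that of $L^2(dt\,ds)$, or of $L^2(dt\,ds\,d\omega)$ for functions that depend on $\omega$.

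\subsection{Integrated local energy decay}

\begin{lemma}\label{lem:iled}
If $w$ is smooth and supported in $\cD$, then $\|\rho^{-3}|w|_k\|\lesssim\|\rho^3|Pw|_{k+3}\|$.
\end{lemma}

\begin{proof}
Let $f=Pw$ and $h=(1-\frac3{5r})r'$. Multiply the equation by $hw_s+\frac12h'w$ and integrate in $(s,\omega)$. Since $hr'\ge0$ and $\int_{\Sp}|\nabla_\omega w|^2\ge6\int_{\Sp}w^2$, we get
\begin{equation}\label{mor}
\frac d{dt}\int w_t\big(hw_s+\tfrac12h'w\big)+\int\big(h'w_s^2+\Pi w^2\big)\le\int f\big(hw_s+\tfrac12h'w\big),
\end{equation}
where $\Pi=hr'(6r^{-3}-12r^{-7})-\frac14h'''$. From $r''=2r^{-5}$ and $(r')^2=1-r^{-4}$ we compute
\begin{align*}
h'&=\tfrac35r^{-2}+2r^{-5}-\tfrac95r^{-6}\ge\tfrac35r^{-2},\\
h'''&=\tfrac{18}5r^{-4}+60r^{-7}-\tfrac{408}5r^{-8}-80r^{-11}+\tfrac{486}5r^{-12}.
\end{align*}
With $y=1/r$ and $x=y^4$, this gives
\[
r^3\Pi=\pi_1+(1-y)\pi_2,\qquad\pi_1=1.5-1.8x+0.5x^2,\qquad\pi_2=4.5-31.2x+31.5x^2 .
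\]
On $[0,1]$ we have $\pi_1\ge0.2$ and $\pi_2\ge-3.25$. Where $\pi_2<0$ we have $x>\frac16$. There $1+y+y^2+y^3>2.3$, so $1-y\le(1-x)/2.3$ and
\[
r^3\Pi\ge\pi_1-1.42(1-x)=0.08-0.38x+0.5x^2>0.007 .
\]
Thus $\Pi\gtrsim r^{-3}$ everywhere.

The energy $\mathcal E=\int(w_t^2+w_s^2+r^{-2}|\nabla_\omega w|^2-4r^{-6}w^2)$ dominates $\int(w_t^2+w_s^2+2r^{-2}w^2)$. Fix $T$, and put
\[
\mathcal E_*=\sup_{t\le T}\mathcal E,\qquad
B=\int_0^T\!\!\int(r^{-2}w_s^2+r^{-3}w^2),\qquad
\mathsf F=\|r^{3/2}f\|+\|r^{3/2}f_t\| .
\]
By \eqref{mor}, $B\lesssim\mathcal E_*+\mathsf FB^{1/2}$. On the other hand,
\[
\mathcal E(t)=2\int_0^t\!\!\int fw_t=2\int fw\,\Big|_t-2\int_0^t\!\!\int f_tw .
\]
Since $\sup_t\|rf(t)\|_{L^2(ds\,d\omega)}\lesssim\mathsf F$, this gives $\mathcal E_*\lesssim\mathsf F\mathcal E_*^{1/2}+\mathsf FB^{1/2}$. Hence $B\lesssim\mathsf F^2$.

Apply this bound to $Y^Iw$ for $|I|\le k+2$. Use the equation to express higher $s$-derivatives, and then the Sobolev inequality on $\Sp$.
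\end{proof}

\subsection{Comparison with the flat equation}
Let $\chi(\rho)$ vanish for $\rho\le2$ and equal $1$ for $\rho\ge3$. Let $\chi_1(\rho)$ vanish for $\rho\le1$ and equal $1$ for $\rho\ge2$. Let $G_0$ be the forward inverse of $P_0$ on $\{\rho>0\}$, acting on each end separately; see Appendix \ref{app}. The operators
\[
E=P_0\chi-\chi P,\qquad E_1=P\chi_1-\chi_1P_0
\]
contain no time derivatives. Each is the sum of a compactly supported first order operator and $O(\rho^{-6})\Delta_\omega+O(\rho^{-6})$. Thus
\begin{equation}\label{E}
|Ev|_k+|E_1v|_k\lesssim\rho^{-6}|v|_{k+2}.
\end{equation}
For every smooth $v$ supported in $\cD$, of any angular dependence,
\begin{equation}\label{rep}
\chi v=G_0(\chi Pv+Ev).
\end{equation}

\subsection{Improved time decay}

\begin{proof}[Proof of Proposition \ref{prop:lin} for harmonics of degree at least $2$]
\ \par
\emph{Step 1: localizing the source.} By Lemma \ref{lem:flat}(i), $|G_0(\chi f)|_{30}\lesssim\jp u^{-14/5}$ for $\rho\ge1$. So it suffices to bound $v=w-\chi_1G_0(\chi f)$. It solves
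\[
Pv=f_1:=(1-\chi)f-E_1G_0(\chi f),\qquad|f_1|_{28}\lesssim\rho^{-6}\jp u^{-14/5}.
\]
Consequently
\begin{equation}\label{f1}
\|\rho^3\jp t^p|f_1|_{28}\|\lesssim\|\rho^{-3/4}\jp u^{-11/20}\|\lesssim1 .
\end{equation}

\emph{Step 2: inserting a time weight.} Put $\mathcal I(\alpha,k)=\|\rho^{-3}\jp t^\alpha|v|_k\|$. For $0<\alpha\le p$, $\alpha'=\max(\alpha-1,0)$ and $k\le23$, we claim that
\begin{equation}\label{step}
\mathcal I(\alpha,k)\lesssim1+\mathcal I(\alpha',k+7).
\end{equation}
Let $\theta=\jp t^\alpha$ and $f_0=\chi f_1+Ev$, so that $\chi v=\chi_1G_0f_0$ by \eqref{rep}. On the ends, we put the weight on the flat source instead of on the solution:
\[
v_\theta:=(1-\chi)\theta v+\chi_1G_0(\theta f_0)=\theta v-\chi_1[\theta,G_0]f_0 .
\]
We have the two identities
\[
P\chi_1G_0(\theta f_0)=\theta f_0+E_1G_0(\theta f_0),\qquad P(1-\chi)v=f_1-f_0-E_1G_0f_0 .
\]
Since $E_1$ commutes with $\theta$, they give
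\[
Pv_\theta=\theta f_1-E_1[\theta,G_0]f_0+(1-\chi)(2\theta'v_t+\theta''v).
\]
By Lemma \ref{lem:flat}(iii), \eqref{E} and \eqref{f1}, with the first norm taken over $\rho\ge1$,
\[
\|\rho^{-3}|[\theta,G_0]f_0|_{k+5}\|\lesssim\|\rho^3\jp t^{\alpha'}|f_0|_{k+5}\|\lesssim1+\mathcal I(\alpha',k+7).
\]
Using \eqref{E} and \eqref{f1} again, $\|\rho^3|Pv_\theta|_{k+3}\|\lesssim1+\mathcal I(\alpha',k+7)$. Lemma \ref{lem:iled}, applied to $v_\theta$, now proves \eqref{step}.

Apply \eqref{step} with $\alpha=\frac94,\frac54,\frac14$, and then Lemma \ref{lem:iled} to $v$. The result is
\[
\mathcal I(p,4)\lesssim1+\mathcal I(0,25)\lesssim1 .
\]

\emph{Step 3: the pointwise bound.} The Sobolev inequality in $(t,s)$ gives $|v|_2\lesssim\rho^3\jp t^{-p}$. This suffices for $\rho\le3$. It also gives $|Ev|\lesssim\rho^{-3}\jp t^{-p}$. So \eqref{rep} and Lemma \ref{lem:flat}(i),(ii) yield $|\chi v|\lesssim\jp u^{-p}$.
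\end{proof}

\section{Analysis of the low harmonics}\label{sec:low}

It remains to treat the coefficients of $1,\omega^1,\omega^2,\omega^3$. We split each one into its even and odd parts in $s$. Thus $w(t,s)$ is the forward solution of
\[
w_{tt}+H_jw=f,\qquad j\in\{0,1\},\qquad|f|_{30}\lesssim\rho^{-q}\jp u^{-p-2},
\]
and it has a definite parity. Let $y(t)=w(t,0)$ in the even case, and $y(t)=w_s(t,0)$ in the odd case. We write $\hat y(\lambda)=\int e^{i\lambda t}y(t)\,dt$.

\subsection{Jost solutions}
We quote the following from \cite[Lemmas 3.1.1 and 3.1.2]{Ma}. Let $U$ be real and continuous on $[0,\infty)$, with $|U|\lesssim\jp s^{-6}$. For $\operatorname{Im}\lambda\ge0$, the equation $-e''+Ue=\lambda^2e$ has the solution
\begin{equation}\label{jost}
e(s,\lambda)=e^{i\lambda s}+\int_s^\infty K(s,\tau)e^{i\lambda\tau}\,d\tau,\qquad
|K|+|\partial_sK|\lesssim\jp{s+\tau}^{-5},
\end{equation}
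where $K$ is real and $C^1$. Let $e_0$ be this solution for $U=-4r^{-6}$, and $\tilde e$ the one for $U=2r^{-6}$. Primes denote $s$-derivatives.

\begin{lemma}\label{lem:inv}
Let $\mathsf a(\lambda)$ be one of $e_0(0,\lambda)$, $e_0'(0,\lambda)$, $\tilde e(0,\lambda)$, $\tilde e'(0,\lambda)$. On the real line, $1/\mathsf a$ is the Fourier transform of a measure $\mathsf k$ with $\int\jp\tau^3d|\mathsf k|<\infty$.
\end{lemma}

\begin{proof}
For real $\lambda$ we have $\operatorname{Im}(\bar ee')=\lambda$, so $\mathsf a(\lambda)\ne0$ if $\lambda\ne0$. At $\lambda=0$, the Jost solution is the solution that tends to $1$ at infinity. Direct differentiation shows that
\[
e_0(s,0)=\tfrac12\big(1+rr'(S-z)\big),\qquad\tilde e(s,0)=r(S-z).
\]
So the four values of $\mathsf a(0)$ are $\frac12,\,S,\,S,\,-1$, and none is zero.

By \eqref{jost}, $\mathsf a$ differs from $1$, or from $i\lambda-K(0,0)$, by an element of $H^4(\R)$. Hence $1/\mathsf a-1$, respectively $1/\mathsf a$, lies in $H^4(\R)$. Its inverse transform lies in $\jp\tau^{-4}L^2\subset\jp\tau^{-3}L^1$.
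\end{proof}

By \eqref{darboux}, $e_1:=D^*\tilde e$ solves $H_1e_1=\lambda^2e_1$, and $De_1=\lambda^2\tilde e$. Since $r'(0)=0$,
\begin{equation}\label{e1}
e_1(0,\lambda)=-\tilde e'(0,\lambda),\qquad e_1'(0,\lambda)=\lambda^2\tilde e(0,\lambda).
\end{equation}
By \eqref{jost}, for $j=0,1$ we can write
\[
e_j=\big(-ij\lambda+d_j(s)\big)e^{i\lambda s}+\int_s^\infty K_j(s,\tau)e^{i\lambda\tau}d\tau,\qquad
|d_j|\lesssim\rho^{-j},\quad|K_j|\lesssim\jp{s+\tau}^{-5}.
\]

\subsection{The seven functionals}
For $\operatorname{Im}\lambda>0$ we have $\int_0^\infty e_j\hat f\,ds=\hat J$. Here $J=j\,\partial_tJ_1+J_2$, with
\[
J_1(t)=\int_0^\infty f(t-s,s)\,ds,\qquad
J_2(t)=\int_0^\infty\Big(d_j(s)f(t-s,s)+\int_s^\infty K_j(s,\tau)f(t-\tau,s)\,d\tau\Big)ds .
\]
These functions vanish for $t\le0$. The elementary bound
\begin{equation}\label{conv}
\int_\R\jp x^{-q_1}\jp{t-x}^{-q_2}dx\lesssim\jp t^{-\min(q_1,q_2)},\qquad q_1,q_2>1,
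\end{equation}
shows that they and their first two derivatives satisfy
\begin{equation}\label{J}
J_1=O(\jp t^{-q}),\qquad J_2=O\big(\jp t^{-\min(q+j,\,p+2)}\big).
\end{equation}
In particular $J_2=O(\jp t^{-p-2})$ when $j=1$.

The first component of $\Gamma f$ is computed from the even part with $j=0$. It is
\[
\int_0^\infty\!\!\int_\R e^{-\mu t}\varphi f\,ds\,dt .
\]
Each of the three even parts with $j=1$ contributes the two components
\begin{equation}\label{mom}
\int_0^\infty J_2\,dt,\qquad\int_0^\infty(J_1-tJ_2)\,dt .
\end{equation}
By \eqref{J}, the map $\Gamma:\cY\to\R^7$ is bounded.

\begin{proof}[Proof of Proposition \ref{prop:lin} for harmonics of degree $0$ and $1$]
Assume $\Gamma f=0$.

\emph{Step 1: a crude bound.} The norm $\|f(t)\|_{L^2(ds)}$ is integrable in $t$. By Duhamel's formula, the part of $w$ in the nonnegative spectral subspace of $H_j$ is $O(\jp t)$ in $L^2(ds)$. When $j=0$, the coefficient of $\varphi$ is bounded, because the first component of $\Gamma f$ vanishes. The same argument applies to $\partial_t^kw$ for $k\le3$. By the equation, $\|w\|_{H^2}+\|w_t\|_{H^2}\lesssim\jp t$. In particular $|y|+|y'|\lesssim\jp t$.

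\emph{Step 2: decay at the neck.} For $\operatorname{Im}\lambda>0$ we have $(H_j-\lambda^2)\hat w=\hat f$, and $\hat w$ decays exponentially in $s$. Green's formula on the half-line gives
\[
e_j(0,\lambda)\,\hat w_s(\lambda,0)-e_j'(0,\lambda)\,\hat w(\lambda,0)=\hat J(\lambda).
\]
By parity and \eqref{e1}, this says $\mathsf a\hat y=\pm\hat J_*$, with $\mathsf a$ as in Lemma \ref{lem:inv}. Here $J_*=J$, except in the even case with $j=1$. In that case we divide by $-\lambda^2$ and obtain
\[
J_*(t)=\int_0^t\big(J_1(t')+(t-t')J_2(t')\big)dt'=-\int_t^\infty\big(J_1(t')+(t-t')J_2(t')\big)dt'
\]
for $t\ge0$. The last equality holds because both quantities in \eqref{mom} vanish. Since $q-1>p$, \eqref{J} gives $|J_*|+|J_*'|\lesssim\jp t^{-p}$ in all cases.

In physical space we have shown that $\check{\mathsf a}*y=\pm J_*$. The distribution $\check{\mathsf a}$ is a multiple of the derivative of the Dirac mass, plus a measure with finite third moment. Convolve with $\mathsf k$; Step 1 justifies the associativity. Then $y=\pm\mathsf k*J_*$. Since $p\le3$,
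\begin{equation}\label{neck}
|y|+|y'|\lesssim\jp t^{-p}.
\end{equation}

\emph{Step 3: from the neck to the ends.} For $s\ge0$, d'Alembert's formula with $s$ as the evolution variable reads
\begin{align*}
w(t,s)={}&\tfrac12\big(w(t+s,0)+w(t-s,0)\big)+\tfrac12\int_{t-s}^{t+s}w_s(t',0)\,dt'\\
&+\tfrac12\int_0^s\!\int_{|t'-t|\le s-s'}(V_jw-f)\,dt'ds' .
\end{align*}
Fix $(t,s)\in\cD$, and let $m(s')=\sup_{|t'-t|\le s-s'}|w(t',s')|$. On this triangle $t'-s'\ge t-s$. So \eqref{neck} and the bound on $f$ give
\[
m(s')\le C\jp u^{-p}(1+s')+\int_0^{s'}(s'-s'')|V_j(s'')|\,m(s'')\,ds'' .
\]
By Gr\"onwall's lemma, $m\le C\jp u^{-p}\Upsilon$, where $\Upsilon''=|V_j|\Upsilon$ and $\Upsilon(0)=\Upsilon'(0)=1$. For large $s$ we have $|V_j|\le2\rho^{-2}$, so $\Upsilon\lesssim\rho^2$ by comparison. Hence $|w|\lesssim\rho^2\jp u^{-p}$. Differentiating d'Alembert's formula also gives $|w_s|\lesssim\jp t^{-p}$ for $\rho\le3$. By parity the same bounds hold for $s\le0$.

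Now restore the angular factor. The description of $E$ before \eqref{E} gives $|\chi f+Ew|\lesssim\rho^{-q}\jp u^{-p}$. So \eqref{rep} and Lemma \ref{lem:flat}(i) yield $|\chi w|\lesssim\jp u^{-p}$. This proves Proposition \ref{prop:lin}.
\end{proof}

\appendix
\section{Minkowski computations}\label{app}

With $x=\rho\omega$ we have $P_0(\rho\phi)=\rho(\partial_t^2-\Delta_x)\phi$. We define $G_0f$ to be $\rho$ times the retarded solution on $\R^{1+3}$ with source $f/\rho$. It preserves each space of spherical harmonics, and the support condition $t\ge0$, $u\ge-4R_1$.

\begin{lemma}\label{lem:flat}
Let $f$ be smooth and supported in $\cD\cap\{\rho\ge1\}$. The following hold in $\{\rho\ge1\}$.
\begin{enumerate}
\item[(i)] If $|f|_k\le\rho^{-q_1}\jp u^{-q_2}$ with $q_1>2$ and $q_2>1$, then $|G_0f|_k\lesssim\jp u^{-\min(q_1-1,q_2)}$.
\item[(ii)] If $|f|_k\le\rho^{-3}\jp t^{-p}$, then $|G_0f|_k\lesssim\jp u^{-p}$.
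\item[(iii)] Let $\theta=\jp t^\alpha$ with $0<\alpha\le p$, and let $\alpha'=\max(\alpha-1,0)$. Then
\[
\|\rho^{-3}|[\theta,G_0]f|_k\|_{L^2(dt\,d\rho)}\lesssim\|\rho^3\jp t^{\alpha'}|f|_k\|_{L^2(dt\,d\rho)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In Kirchhoff's formula, use $\rho'=|x'|$ and $\tau=|x-x'|$ as variables. This gives
\[
G_0f(t,\rho,\omega)=\frac12\int_1^\infty\!\!\int_{|\rho-\rho'|}^{\rho+\rho'}\bar f(t-\tau,\rho')\,d\tau\,d\rho',
\]
where $\bar f$ is an average of $f$ over a circle in $\Sp$. The fields $\partial_t,\partial_{x^i},\Omega_i$ commute with the wave operator. For $\rho\ge1$ they define norms equivalent to $|\cdot|_k$. Hence
\begin{equation}\label{kir}
|G_0f|_k(t,\rho)\lesssim\int_1^\infty\!\!\int_{|\rho-\rho'|}^{\rho+\rho'}|f|_k(t-\tau,\rho')\,d\tau\,d\rho' .
\end{equation}
On the domain of integration, $t'=t-\tau$ satisfies $|t'-u|\le\rho'$.

For (i), put $u'=t'-\rho'$. Then $0\le u-u'\le2\rho'$. Integrating first in $\rho'$ bounds \eqref{kir} by $\int\jp{u'}^{-q_2}\jp{u-u'}^{1-q_1}du'$, and \eqref{conv} applies.

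For (ii), on the support of $f$ we have $-4R_1\le u\le t'+\rho'\le2t'+4R_1$. So $\jp{t'}\gtrsim\jp u$, and \eqref{kir} is at most $C\jp u^{-p}\int_1^\infty(\rho')^{-2}d\rho'$.

For (iii), the commutator is given by the same integral with the extra factor $\theta(t)-\theta(t-\tau)$. Commuting with $\partial_t$ replaces $\theta$ by its derivatives. Since $\alpha'+1\le p$, for every $i$ we have
\[
|\theta^{(i)}(t)-\theta^{(i)}(t-\tau)|\lesssim\jp\tau^p\jp{t-\tau}^{\alpha'}.
\]
The $\tau$-interval has length $2\min(\rho,\rho')$, and $\min(\rho,\rho')(\rho+\rho')^p\lesssim(\rho\rho')^p$. By Minkowski's inequality,
\[
\big\||[\theta,G_0]f|_k(\cdot,\rho)\big\|_{L^2_t}\lesssim\rho^p\int_1^\infty(\rho')^p\big\|\jp t^{\alpha'}|f|_k(\cdot,\rho')\big\|_{L^2_t}\,d\rho' .
\]
Since $\rho^{p-3}\in L^2(1,\infty)$, the Cauchy--Schwarz inequality gives (iii).
\end{proof}

\end{document}
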